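# Instability of absolute continuity for Brownian motion on compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a left-invariant Laplacian $L$ and a left-invariant vector field $Y$ on the compact group $\prod_n SO(n)$ such that the heat kernel measures of $L+\sigma Y^2$ are absolutely continuous at all times when $\sigma$ is rational, and singular at all times when $\sigma$ is irrational. Thus absolute continuity is not stable under comparison of Dirichlet forms. We determine all the ways in which the time of transition from singularity to absolute continuity can depend on $\sigma$. We also prove that on $SO(n)$ the total variation mixing time of such a family can approximate any nonnegative continuous function of $\sigma$. This settles, for left-invariant Brownian motions, the robustness problem that Hermon and Kozma solved for Cayley graphs.

**1. Introduction.** Let $G$ be either a compact connected Lie group or the product $SO_*:=\prod_{n\ge3}SO(n)$, and let $m$ be its Haar probability measure. The Lie algebra of $SO_*$ is $\prod_n\mathfrak{so}(n)$. An element $X$ of the Lie algebra acts on smooth functions of finitely many coordinates by $Xf(g)=\frac{d}{ds}f(ge^{sX})|_{s=0}$.

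On a Lie group, a *Laplacian* is a finite sum $L=\sum_iX_i^2$ in which the $X_i$ span the Lie algebra; these are the Laplace–Beltrami operators of the left-invariant Riemannian metrics. On $SO_*$, a *Laplacian* is a countable sum $\sum_iX_i^2$ whose projection to each finite subproduct has finitely many nonzero terms and is a Laplacian there. A Laplacian generates a left-invariant Brownian motion started at the identity. Its laws $(\mu_t)_{t>0}$ form a symmetric Gaussian convolution semigroup, and its *Dirichlet form* is $\mathcal E_L(f)=\sum_i\int(X_if)^2\,dm$. We say that $L$ and $L'$ are *comparable* if each of $\mathcal E_L$ and $\mathcal E_{L'}$ is at most a constant multiple of the other.

The semigroup has property (AC) if $\mu_t\ll m$ for all $t>0$, and property (CK) if in addition the densities are continuous; see Bendikov and Saloff-Coste [3] and Saloff-Coste [15]. The squared $L^2$ norm of the density of $\mu_t$ is the trace of $e^{2tL}$. Hence, by the min–max principle, if $\mathcal E_L\le C\mathcal E_{L'}$ and $\mu_t$ has a square-integrable density, then so does $\mu'_{Ct}$. In particular, (CK) is shared by comparable Laplacians. We consider the problem of whether the same is true of (AC).

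The answer is negative even for the simplest perturbations. A *pencil* is a family
$$L_\sigma=L+\sigma Y^2,\qquad\sigma\ge0,$$
where $L=\sum_iX_i^2$ is a Laplacian and $Y=X_1$. We write $\mu_t^\sigma$ for the laws associated with $L_\sigma$. Note that
$$\mathcal E_{L_\sigma}\le\mathcal E_{L_{\sigma'}}\le(1+\sigma'-\sigma)\,\mathcal E_{L_\sigma}\qquad\text{for }\sigma\le\sigma'.\tag{1}$$

THEOREM 1 (Instability of absolute continuity). *There is a pencil on $SO_*$ such that $\mu_t^\sigma$ is equivalent to $m$ for all $t>0$ if $\sigma$ is rational, and singular with respect to $m$ for all $t>0$ if $\sigma$ is irrational.*

Thus an arbitrarily small amount of additional noise, in a single direction, can create absolute continuity and can also destroy it.

Earlier results point towards stability. On a Lie group, absolute continuity of a Gaussian semigroup is decided by a hypoellipticity condition, by Siebert's theorem [16]. On the infinite torus, the measure associated with $\sum a_i\partial_i^2$ is absolutely continuous exactly when $\sum e^{-2a_it}<\infty$; see Berg [4]. Bendikov and Saloff-Coste [2] proved that a central Gaussian semigroup on a compact connected semisimple group is either singular at all times or has a continuous density at some time. So among bi-invariant Laplacians on $SO_*$, singularity at all times is stable under comparison. Hou and Saloff-Coste [10, 11] transfer heat kernel estimates and hypoellipticity from bi-invariant Laplacians to left-invariant perturbations of them. The separate question of whether two Gaussian measures on a group must be equivalent or singular is treated by Zhao [17, Theorem 16.1].

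Theorem 1 is a special case of a complete description of how the transition time can vary along a pencil.

THEOREM 2. *For a function $\tau:[0,\infty)\to[0,\infty]$, the following are equivalent:*

(i) *for every $c>0$, the set $\{\sigma:\tau(\sigma)\ge c\}$ is a $G_\delta$ set;*

(ii) *there is a pencil on $SO_*$ such that, for every $\sigma\ge0$, the measure $\mu_t^\sigma$ is singular with respect to $m$ when $0<t<\tau(\sigma)$, and equivalent to $m$ when $t>\tau(\sigma)$.*

For instance, the roles of the rationals and the irrationals in Theorem 1 cannot be exchanged.

The finite-dimensional form of the problem concerns mixing times. Write $\|\mu-\nu\|_{TV}=\sup_S|\mu(S)-\nu(S)|$ and
$$t_{\rm mix}(L)=\inf\{t:\|\mu_t-m\|_{TV}\le1/4\}.$$
Ding and Peres [7, Question 1.4] asked whether the total variation mixing time of a transitive graph is robust under bounded perturbations; see also Pittet and Saloff-Coste [14, Section 6]. The work closest to ours is that of Hermon and Kozma [9]. They gave a negative answer using interchange processes, for which changing the weights of the generators by factors $1+o(1)$ changes the mixing time by a slowly diverging factor. Their groups are finite. For connected groups, we know of no earlier answer to the question, either for (AC) or for mixing times, although we also know of no place where it is recorded as a numbered problem. We show that along a pencil the mixing time can be prescribed.

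THEOREM 3. *Let $r>0$, let $\varepsilon\in(0,1)$, and let $\tau:[0,r]\to[0,\infty)$ be continuous. For every sufficiently large $n$ there is a pencil on $SO(n)$ such that, for all $\sigma\in[0,r]$,*
$$\|\mu_t^\sigma-m\|_{TV}\ge1-\varepsilon\ \text{ if }0<t\le\tau(\sigma),\qquad\|\mu_t^\sigma-m\|_{TV}\le\varepsilon\ \text{ if }t\ge\tau(\sigma)+\varepsilon.$$

By (1), the $L^2$ mixing time of such a pencil is nonincreasing in $\sigma$ and varies by a factor of at most $1+r$. Taking $\varepsilon=1/5$ and an affine $\tau$ with endpoint values $0$ and $R$ gives the following contrast.

COROLLARY 4. *Let $r,R>0$. For every sufficiently large $n$ there are Laplacians $L$ and $L'$ on $SO(n)$ with $\mathcal E_L\le\mathcal E_{L'}\le(1+r)\mathcal E_L$ such that $t_{\rm mix}(L)\le1$ and $t_{\rm mix}(L')\ge R$. The same holds with the two conclusions interchanged.*

Our construction imitates a lamplighter walk, whose mixing is governed by the range of the underlying walk; see Peres and Revelle [13]. A Brownian motion in $\mathbb R^4$ drives a commutative subgroup of $SO(n)$. The remaining noise is arranged so that the group mixes when the range of the driving path no longer fits into any translate of a prescribed set. Since the range of a Brownian path determines both its covariance and its duration, this set can be chosen to produce any desired dependence on $\sigma$.

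**2. Proofs of Theorems 1, 2 and 3.** A *path* is a continuous map $b:[0,\infty)\to\mathbb R^4$ with $b_0=0$. The space of paths carries the topology of locally uniform convergence. All scalar Brownian motions have variance $2t$. Let $B$ be a Brownian motion in $\mathbb R^4$, and for a path $\omega$ put
$$\omega^\sigma=\big(\sqrt{1+\sigma}\,\omega^{(1)},\omega^{(2)},\omega^{(3)},\omega^{(4)}\big).$$

Let $K$ be a compact connected matrix group. Let $L_0=\sum_lX_l^2$ be a Laplacian on $K$, and let $Y_1,\dots,Y_4$ be commuting elements of its Lie algebra. Set
$$\rho(x)=\exp\Big(\sum_ix_iY_i\Big),\qquad X_l(x)=\rho(x)X_l\rho(x)^{-1},\qquad L_0(x)=\sum_lX_l(x)^2.$$
For a path $b$, let $k_t$ be the diffusion started at the identity with time-dependent generator $L_0(b_t)$. It solves
$$dk_t=\sum_lk_tX_l(b_t)\,dW^l_t+k_t\sum_lX_l(b_t)^2\,dt,$$
where the $W^l$ are independent Brownian motions and the products are matrix products. We write $\nu_t[b]$ for the law of $k_t\rho(b_t)$.

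Now take $b=B^\sigma$, independent of the $W^l$. By Itô's formula, $g_t=k_t\rho(b_t)$ solves the Stratonovich equation
$$dg_t=\sum_lg_tX_l\circ dW_t^l+\sum_ig_tY_i\circ db_t^{(i)}.$$
So $g$ has generator $L+\sigma Y_1^2$, where $L=\sum_iY_i^2+L_0$. For this pencil we therefore have
$$\mu_t^\sigma=\mathbb E\,\nu_t[B^\sigma].\tag{2}$$

We will deduce the theorems of the introduction from the following statement about the conditional laws.

THEOREM 5. *Let $r>0$, let $\eta\in(0,1)$, and let $\tau:[0,r]\to[0,\infty)$ be continuous. There is a compact set $\mathcal K$ of paths with $\mathbb P(B\in\mathcal K)\ge1-\eta$ and the following property. For every sufficiently large $n$ there are commuting $Y_1,\dots,Y_4\in\mathfrak{so}(n)$, a Laplacian $L_0$ on $SO(n)$, and a Borel set $S$ with $m(S)\le\eta$, such that:*

(a) *$\nu_t[b]$ is equivalent to $m$ for every path $b$ and every $t>0$;*

(b) *if $\omega\in\mathcal K$, $\sigma\in[0,r]$ and $0<t\le\tau(\sigma)$, then $\nu_t[\omega^\sigma](S)\ge1-\eta$;*

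(c) *if $\omega\in\mathcal K$, $\sigma\in[0,r]$ and $t\ge\tau(\sigma)+\eta$, then $\|\nu_t[\omega^\sigma]-m\|_{TV}\le\eta$.*

*Proof of Theorem 3.* Apply Theorem 5 with $\eta=\varepsilon/3$, and use (2). If $0<t\le\tau(\sigma)$, then $\mu_t^\sigma(S)-m(S)\ge1-3\eta$. If $t\ge\tau(\sigma)+\eta$, then $\|\mu_t^\sigma-m\|_{TV}\le2\eta$. ∎

For Theorem 2 we need a classical fact about real functions, whose proof we include.

LEMMA 6. *If $\tau$ satisfies condition* (i) *of Theorem 2, then there are continuous functions $\tau_j:[0,\infty)\to[0,\infty)$ with $\limsup_j\tau_j=\tau$ pointwise.*

*Proof.* Enumerate the positive rationals as $q_1,q_2,\dots$. Write $\{\tau\ge q_i\}=\bigcap_kO_{i,k}$, with $O_{i,k}$ open and decreasing in $k$. For $i\le k$, set
$$U_{i,k}=\bigcap\{O_{p,k}:p\le k,\ q_p\le q_i\}.$$
This is an open set containing $\{\tau\ge q_i\}$. Let $u_{i,k}$ be the minimum of $1$ and the distance to the complement of $U_{i,k}$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[1/2,1]$ and vanishes outside $(1/4,2)$. Let $(\tau_j)$ enumerate the functions
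$$q_i\,\chi(2^lu_{i,k}),\qquad i\le k,\quad l\ge0.$$
For fixed $k$, only finitely many of them are nonzero at a given point.

If $\tau(\sigma)\ge q_i$, then for each $k\ge i$ one of these functions takes the value $q_i$ at $\sigma$. If $\tau(\sigma)<q_p$, then for all large $k$ we have $\sigma\notin U_{i,k}$ whenever $q_i\ge q_p$, so $\tau_j(\sigma)\le q_p$ for all but finitely many $j$. ∎

*Proof of Theorem 2.* Assume (ii). If $f$ is a matrix coefficient of a finite-dimensional representation of $SO_*$, then $\mu_t^\sigma(f)$ is given by a matrix exponential and is continuous in $\sigma$. By the Peter–Weyl theorem, the same continuity holds for every continuous $f$. Hence $\sigma\mapsto\|\mu_t^\sigma-m\|_{TV}$ is lower semicontinuous, and the set where it equals $1$ is a $G_\delta$ set. Condition (i) follows, because
$$\{\tau\ge c\}=\bigcap_{q\in\mathbb Q\cap(0,c)}\{\sigma:\mu_q^\sigma\perp m\}.$$

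Assume (i), and take $\tau_j$ from Lemma 6. For $j\ge1$, apply Theorem 5 with $r=j$, with $\eta=2^{-j}$, and with the restriction of $\tau_j$ to $[0,j]$. Choose the dimensions so that $3\le n_1<n_2<\cdots$. We obtain sets $\mathcal K_j$ and $S_j\subset SO(n_j)$, and data $Y_i^{(n)},L_0^{(n)}$ for $n=n_j$. For every other $n$, put $Y_i^{(n)}=0$, and let $L_0^{(n)}$ be so large a multiple of a bi-invariant Laplacian that its law at time $1/n$ is within $2^{-n}$ of Haar measure in total variation.

On $SO_*$, define
$$Y_i=(Y_i^{(n)})_{n\ge3},\qquad L=\sum_{i=1}^4Y_i^2+\sum_nL_0^{(n)},\qquad Y=Y_1.$$
This is a pencil. Apply (2) to each finite subproduct. The factors are driven by the same $B$ but by independent families $W^l$, so
$$\mu_t^\sigma=\mathbb E\bigotimes_{n\ge3}\nu_t^{(n)}[B^\sigma].\tag{3}$$
By the Borel–Cantelli lemma, almost surely $B\in\mathcal K_j$ for all large $j$. Condition on such a path.

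Suppose that $t<\tau(\sigma)$. Then $t\le\tau_j(\sigma)$ for infinitely many $j$. By (b), the product measure in (3) is carried by
$$\{g:g^{(n_j)}\in S_j\text{ for infinitely many }j\}.$$
This set does not depend on $B$, and it is $m$-null because $\sum_jm(S_j)<\infty$. Thus $\mu_t^\sigma\perp m$.

Suppose that $t>\tau(\sigma)$. Then $t\ge\tau_j(\sigma)+2^{-j}$ for all large $j$. By (a) and (c), the factors in (3) are equivalent to the respective Haar measures, and their total variation distances from them are summable. Kakutani's theorem [12] says that two product measures with equivalent factors are equivalent when the squared Hellinger distances of the factors are summable. The squared Hellinger distance is at most the total variation distance, so the product in (3) is equivalent to $m$. Hence so is $\mu_t^\sigma$. ∎

*Proof of Theorem 1.* Apply Theorem 2 to the function equal to $0$ on the rationals and $\infty$ on the irrationals. ∎

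**3. Some tools for the proof of Theorem 5.** We first encode $\tau$ in a function on a torus. We then turn that function into a linear equation in finite dimension, and finally realize the equation in a corner of an orthogonal matrix.

**3.1. The range of a Brownian path.** The duration of a Brownian path can be recovered without knowing its parametrization; see Chacon, Le Jan, Perkins and Taylor [5]. We need the following elementary version of this fact.

LEMMA 7. *There is a Borel set $\mathcal W$ of paths with $\mathbb P(B\in\mathcal W)=1$ and the following property. Let $\omega,\tilde\omega\in\mathcal W$, $\sigma,\tilde\sigma\ge0$, $t>0$ and $\tilde t\ge0$. If a translate of $\omega^\sigma[0,t]$ is contained in $\tilde\omega^{\tilde\sigma}[0,\tilde t]$, then $\sigma=\tilde\sigma$ and $t\le\tilde t$.*

*Proof.* Let $f$ be a continuous real function and $J=[u,v]$. Let $\operatorname{cr}_\varepsilon(f,J)$ be the largest number of subintervals of $J$, with disjoint interiors, across each of which $f$ changes by at least $\varepsilon$ in absolute value. This number is unaffected by adding a constant to $f$ and by monotone reparametrization, including reversal.

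Set $T_0=u$, and let $T_{k+1}$ be the first time at which the oscillation of $f$ since $T_k$ reaches $\varepsilon$. Then $\operatorname{cr}_\varepsilon(f,J)=\max\{k:T_k\le v\}$. For Brownian motion, the increments $T_{k+1}-T_k$ are independent copies of $\varepsilon^2\zeta$, where $\zeta>0$ has finite variance. Put $c=1/\mathbb E\zeta$. By Chebyshev's inequality, the probability that $\varepsilon^2\operatorname{cr}_\varepsilon$ differs from $c|J|$ by a fixed amount is $O(\varepsilon^2)$. Apply the Borel–Cantelli lemma along $\varepsilon=1/k$ for intervals with rational endpoints, and use monotonicity in $\varepsilon$ and in $J$. Almost surely,
$$\lim_{\varepsilon\to0}\varepsilon^2\operatorname{cr}_\varepsilon(B^{(i)},J)=c|J|\qquad\text{for all }J\text{ and }i=1,2.\tag{4}$$
Brownian motion in $\mathbb R^4$ is also almost surely injective [8]. Let $\mathcal W$ be a Borel set of full measure consisting of injective paths that satisfy (4).

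Suppose that $x+\omega^\sigma[0,t]\subset\tilde\omega^{\tilde\sigma}[0,\tilde t]$. The path $\tilde\omega^{\tilde\sigma}$ is a homeomorphism of $[0,\tilde t]$ onto its image. Hence $x+\omega^\sigma_s=\tilde\omega^{\tilde\sigma}_{\psi(s)}$ for a continuous injection $\psi$ of $[0,t]$ onto an interval $J\subset[0,\tilde t]$, and $\psi$ is monotone. Applying (4) to the second coordinate gives $t=|J|$. Applying it to the first gives $(1+\sigma)t=(1+\tilde\sigma)|J|$. ∎

We identify functions on the torus $\mathbb T=\mathbb R^4/\ell\mathbb Z^4$ with periodic functions on $\mathbb R^4$.

PROPOSITION 8 (Potential). *Let $r,\eta,\tau$ be as in Theorem 5. There are a compact set $\mathcal K$ of paths with $\mathbb P(B\in\mathcal K)\ge1-\eta$, numbers $\ell\ge1$, $\delta\in(0,1/4]$ and $\kappa>0$, and a smooth function $V:\mathbb T\to[0,1]$, such that for all $\omega\in\mathcal K$ and $\sigma\in[0,r]$:*

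(i) *there is an $x$ with $V(y+\omega_s^\sigma)=0$ whenever $|y-x|\le\delta$ and $s\le\tau(\sigma)$;*

(ii) *for every $x$, we have $\int_0^{\tau(\sigma)+\eta}V(x+\omega_s^\sigma)\,ds\ge\kappa$.*

*Proof.* By inner regularity, choose a compact $\mathcal K\subset\mathcal W$ of probability at least $1-\eta$. Consider the two families of ranges
$$\mathcal R^-=\{\omega^\sigma[0,\tau(\sigma)]\},\qquad\mathcal R^+=\{\omega^\sigma[0,\tau(\sigma)+\eta]\},$$
where $(\omega,\sigma)$ runs over $\mathcal K\times[0,r]$. Both families are compact in the Hausdorff metric. Their members contain the origin and lie in a ball of some radius $D$ about it.

By Lemma 7, no translate of a member of $\mathcal R^+$ is contained in a member of $\mathcal R^-$. Indeed, such a containment would force the two parameters to agree, and then give $\tau(\sigma)+\eta\le\tau(\sigma)$. By compactness, there is a $\delta\in(0,1/4]$ such that no translate of a member of $\mathcal R^+$ lies in the closed $4\delta$-neighbourhood of a member of $\mathcal R^-$. Here the relevant translations are bounded, since all the sets contain the origin.

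Choose $R_1,\dots,R_p\in\mathcal R^-$ so that every member of $\mathcal R^-$ lies in the $\delta$-neighbourhood of some $R_i$. Put
$$x_i=(10i(D+1),0,0,0),\qquad\ell=10p(D+1).$$
Call the sets $x_i+R_i+z$, for $z\in\ell\mathbb Z^4$, the *pieces*, and let $F$ be their union. The closed $4\delta$-neighbourhoods of distinct pieces are at distance at least $1$ from each other. Take a smooth periodic $V$ with values in $[0,1]$ that vanishes on the closed $2\delta$-neighbourhood of $F$ and equals $1$ outside its closed $4\delta$-neighbourhood.

Property (i) holds with $x=x_i$ for a suitable $i$. For (ii), a translate of a member of $\mathcal R^+$ is connected and does not lie in the closed $4\delta$-neighbourhood of any one piece. It therefore contains a point where $V=1$. So the integral in (ii) is a positive continuous function on the compact space $\mathcal K\times[0,r]\times\mathbb T$, and we let $\kappa$ be its minimum. ∎

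**3.2. Lamps in finite dimension.** Multiplication by $\exp(-a\int_0^tV(\cdot+b_s)\,ds)$ has norm one in case (i) of Proposition 8, and is exponentially small in $a$ in case (ii). We need the same behaviour on a translation-invariant space whose dimension is at most an arbitrarily small exponential in $a$.

Let $E$ be a Euclidean space, let $\rho:\mathbb R^4\to SO(E)$ be a continuous homomorphism, and let $A$ be a positive semidefinite operator on $E$. Write $A(x)=\rho(x)A\rho(x)^{-1}$. For a path $b$, define contractions $\Phi_t$ of $E$ by
$$\Phi_t'=-A(b_t)\Phi_t,\qquad\Phi_0=I.\tag{5}$$

PROPOSITION 9. *Let $\ell\ge1$, let $V:\mathbb T\to[0,1]$ be smooth, let $\delta\in(0,1/4]$, and let $T,\kappa,\gamma>0$. For every sufficiently large $n$ there are $E,\rho,A$ with $\dim E\le n^\gamma$ such that, for every path $b$ and every $t\in(0,T]$:*

(i) *if there is an $x$ with $V(y+b_s)=0$ whenever $|y-x|\le\delta$ and $s\le t$, then $\|\Phi_t\|_{\rm op}\ge1/2$;*

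(ii) *if $\int_0^tV(x+b_s)\,ds\ge\kappa$ for every $x$, then $\|\Phi_t\|_{\rm op}\le n^{-1/2}$.*

*Proof.* In this proof, $\|\cdot\|$ is the norm of $L^2(\mathbb T)$, and $\Delta$ is the Laplacian of $\mathbb T$. Constants $C,c>0$ do not depend on $n$, $b$ or $t$. Put
$$a=\kappa^{-1}\log n,\qquad h=a^{-2},\qquad M=\lfloor n^{\gamma/5}\rfloor.$$
Let $E$ be the space of real trigonometric polynomials with frequencies $2\pi k/\ell$, where $k\in\mathbb Z^4$ and $|k|_\infty\le M$. Its dimension is $(2M+1)^4$, which is at most $n^\gamma$ for large $n$. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb T)$ onto $E$, and set
$$\rho(x)f=f(\cdot+x),\qquad Af=-h\Delta f+a\Pi(Vf).$$
With $V_s=V(\cdot+b_s)$, we have $A(b_s)f=-h\Delta f+a\Pi(V_sf)$.

For (i), let $\varphi$ be the translate by $x$ of a fixed smooth function of norm one supported in the ball of radius $\delta$. For $s\le t$ we have $V_s\varphi=0$, so
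$$\|A(b_s)\Pi\varphi\|\le h\|\Delta\varphi\|+a\|(I-\Pi)\varphi\|\le C(a^{-2}+a/M).$$
The evolution (5) is contractive between any two times, so
$$\|\Phi_t\Pi\varphi-\Pi\varphi\|\le CT(a^{-2}+a/M).$$
The right side tends to zero and $\|\Pi\varphi\|\to1$, which proves (i).

For (ii), take $f\in E$ with $\|f\|=1$, and write $f_s=\Phi_sf$. Then $0<\|f_s\|\le1$. We first show that the truncation to $E$ has a negligible effect after time $1/a$.

Fix an integer $j>5T/(\gamma\kappa)$, and write $\|g\|_j=\|(1-\Delta)^{j/2}g\|$. Multiplication by $V_s$ is bounded for this norm, uniformly in $s$, and $\Pi$ commutes with $\Delta$. Hence $y(s)=\|f_s\|_j^2$ satisfies
$$y'\le-2h\|f_s\|_{j+1}^2+Cay\le-2hy^{1+1/j}+Cay.$$
The second inequality uses the interpolation bound $\|g\|_j^{j+1}\le\|g\|_{j+1}^j\|g\|$. Thus $z=y^{-1/j}$ satisfies $jz'\ge2h-Caz$. Since $z(0)>0$, we get $z(s)\ge ch/a=ca^{-3}$ for $s\ge1/a$. That is, $\|f_s\|_j\le Ca^{3j/2}$ for these $s$.

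Now write the equation for $f_s$ as
$$\partial_sf_s=h\Delta f_s-aV_sf_s+r_s,\qquad r_s=a(I-\Pi)(V_sf_s).$$
For $s\ge1/a$ and large $n$, our choice of $j$ gives
$$\|r_s\|\le CaM^{-j}\|f_s\|_j\le Ca^{1+3j/2}M^{-j}\le n^{-T/\kappa}=e^{-aT}.\tag{6}$$

We conclude with an exponential weight, as in the method of Davies [6]. Since $V\le1$, the hypothesis of (ii) implies $t\ge\kappa$, so $t>1/a$ for large $n$. For $s\in[1/a,t]$, set
$$\phi_s=a\int_{1/a}^sV_u\,du,\qquad w_s=e^{\phi_s}f_s.$$
Then $\phi_s\le aT$, $|\nabla\phi_s|\le Ca$, and $\partial_sw_s=e^{\phi_s}(h\Delta f_s+r_s)$. Integration by parts and (6) give
$$\frac12\frac d{ds}\|w_s\|^2=h\int\big(|\nabla\phi_s|^2w_s^2-|\nabla w_s|^2\big)+\int w_se^{\phi_s}r_s\le C\|w_s\|^2+\|w_s\|.$$
As $\|w_{1/a}\|\le1$, Gronwall's inequality yields $\|w_t\|\le C$. Finally, $\phi_t\ge a\kappa-1=\log n-1$ everywhere. Hence $\|f_t\|\le C/n$, which is at most $n^{-1/2}$ for large $n$. ∎

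**3.3. Corners of orthogonal matrices.** Write $u\wedge v=uv^{\mathsf T}-vu^{\mathsf T}$. Give $SO(n)$ the bi-invariant metric for which the elements $v_i\wedge v_j$, $i<j$, are orthonormal whenever $(v_i)$ is an orthonormal basis. Its Ricci curvature is $(n-2)/2$. Let $\Delta_n=\sum_{i<j}(v_i\wedge v_j)^2$ be its Laplacian, and let $p_s$ be the corresponding law at time $s$. The measure $p_s$ is central and has a continuous positive density.

Decompose $\mathbb R^n=E\oplus E'$, where $N=\dim E$ and $N'=\dim E'>N$. Let $H=SO(E')$, acting trivially on $E$, with Haar measure $m_H$ and bi-invariant Laplacian $\Delta_H$. Let $P$ be the orthogonal projection onto $E$. The *corner* of $k\in SO(n)$ is the operator $Z(k)=PkP$ on $E$. Each matrix entry has second moment $1/n$ under Haar measure, so
$$\int\|Z\|_{\rm HS}^2\,dm=N^2/n.\tag{7}$$

Given $\rho$ and $A$ as in Section 3.2, extend $\rho(x)$ by the identity on $E'$. Define the left-invariant operator
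$$D_A=\frac1{N'}\sum_{i=1}^N\sum_{l=1}^{N'}\big(A^{1/2}u_i\wedge e_l\big)^2,$$
where $(u_i)$ and $(e_l)$ are orthonormal bases of $E$ and $E'$. It does not depend on the choice of bases. It is invariant under conjugation by $H$, and conjugation by $\rho(x)$ takes it to $D_{A(x)}$.

For a path $b$, let $\lambda_t$ be the law at time $t$ of the diffusion started at the identity with generator $D_{A(b_t)}$. The measure $\lambda_t$ is invariant under conjugation by $H$.

LEMMA 10. *Let $v\in E$ be a unit vector and let $k$ have law $\lambda_t$. Then $Pk^{\mathsf T}v$ has mean $\Phi_tv$, and its covariance is at most $I/N'$. Consequently,*
$$\int\|Z\|_{\rm HS}^2\,d\lambda_t\le N\|\Phi_t\|_{\rm op}^2+N^2/N'.\tag{8}$$

*Proof.* Put $y=k^{\mathsf T}v$ and $z=Py$, regarded as functions of $k$. Let $X=u\wedge e$, where $u\in E$ and $e\in E'$ is a unit vector. Replacing $k$ by $ke^{sX}$ replaces $y$ by $e^{-sX}y$. The first and second derivatives of $z$ along $X$ are therefore $-\langle e,y\rangle u$ and $-uu^{\mathsf T}z$. Summing, we find
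$$D_Az=-Az,\qquad D_A(zz^{\mathsf T})=-Azz^{\mathsf T}-zz^{\mathsf T}A+\frac2{N'}|y-z|^2A.$$
The first identity and (5) give the mean.

Write $A_t=A(b_t)$, let $\Gamma_t$ be the covariance of $z$ under $\lambda_t$, and let $\vartheta_t=\int|y-z|^2\,d\lambda_t\le1$. By the second identity, $Q_t=I/N'-\Gamma_t$ solves
$$Q_t'=-A_tQ_t-Q_tA_t+\frac{2(1-\vartheta_t)}{N'}A_t,\qquad Q_0=I/N'.$$
The initial value and the source term are positive semidefinite, so $Q_t$ is positive semidefinite by variation of constants. Summing $\int|z|^2\,d\lambda_t$ over $v$ in an orthonormal basis of $E$ gives (8). ∎

LEMMA 11. *The set $\{k:Z(k)=0\}$ is a single double coset of $H$. Every $k\in SO(n)$ is within distance $\frac\pi2\|Z(k)\|_{\rm HS}$ of it.*

*Proof.* The set is clearly invariant under left and right multiplication by $H$. If $Z(k)=Z(k')=0$, then $k$ and $k'$ both embed $E$ isometrically in $E'$. Since $N'>N$, there is an $h\in H$ with $hk'=k$ on $E$. Then $k^{-1}hk'$ fixes $E$ pointwise, and so belongs to $H$.

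For general $k$, the singular value decomposition of $Z(k)$ gives orthonormal bases $(u_i)$ and $(v_i)$ of $E$, and angles $\theta_i\in[0,\pi/2]$, such that
$$kv_i=\sin\theta_i\,u_i+\cos\theta_i\,w_i,\qquad w_i\in E'.$$
The vectors $w_i$ with $\cos\theta_i>0$ are orthonormal, and we choose the others so that the whole family is orthonormal. Let $R$ rotate each plane spanned by $u_i$ and $w_i$ through the angle $\theta_i$, taking $kv_i$ to $w_i$. Then $Z(Rk)=0$, and the distance from $k$ to $Rk$ is at most
$$\Big(\sum_i\theta_i^2\Big)^{1/2}\le\frac\pi2\Big(\sum_i\sin^2\theta_i\Big)^{1/2}=\frac\pi2\|Z(k)\|_{\rm HS}.\qquad∎$$

LEMMA 12 (Smoothing). *Let $\lambda$ be a probability measure on $SO(n)$ that is invariant under conjugation by $H$. For $s>0$,*
$$\|\lambda*m_H*p_s-m\|_{TV}\le\frac\pi2\left(\frac{n/2}{e^{(n-2)s}-1}\right)^{1/2}\left(\int\|Z\|_{\rm HS}\,d\lambda+\frac N{\sqrt n}\right).$$

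*Proof.* We use the reverse Poincaré inequality [1, Theorem 4.7.2]. It states that the heat semigroup $(P_s)$ of a compact manifold with Ricci curvature at least $\varrho>0$ satisfies
$$\frac{e^{2\varrho s}-1}{\varrho}\,|\nabla P_sf|^2\le P_s(f^2)-(P_sf)^2.$$
Let $f:SO(n)\to[0,1]$ be smooth, and take $\varrho=(n-2)/2$. Then $P_sf$ is Lipschitz with constant at most
$$\beta=\left(\frac{n/2}{e^{(n-2)s}-1}\right)^{1/2}.$$
The same is true of
$$F(k)=\iint P_sf(hkh')\,dm_H(h)\,dm_H(h').$$
The invariance of $\lambda$ gives $\lambda*m_H=m_H*\lambda*m_H$. Hence $(\lambda*m_H*p_s)(f)=\lambda(F)$, and also $m(f)=m(F)$.

By Lemma 11, $F$ takes a constant value $F_0$ on $\{Z=0\}$, and $|F-F_0|\le\frac\pi2\beta\|Z\|_{\rm HS}$ everywhere. Integrate this bound against $\lambda$ and against $m$, use (7), and take the supremum over $f$. ∎

**4. The proof of Theorem 5.** The Laplacian $L_0$ will be a sum of three commuting terms. The first, $D_A$, acts on the corner as in (5). The second randomizes $H$. The third is bi-invariant, with a speed chosen to erase fluctuations of the corner of size $N/\sqrt n$ while leaving a mean of order one detectable.

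*Proof of Theorem 5.* Take $\mathcal K,\ell,\delta,\kappa,V$ from Proposition 8, and put
$$T=\max\tau+\eta,\qquad\gamma=\frac\eta{64T}\le\frac1{64}.$$
For large $n$, take $E,\rho,A$ from Proposition 9, and identify $E$ with a subspace of $\mathbb R^n$. Then $N\le n^\gamma$, $N'\ge n/2$ and $N'>N$. Let $Y_1,\dots,Y_4\in\mathfrak{so}(n)$ be the generators of $\rho$.

Let $q_u$ be the law at time $u$ of the Brownian motion on $H$ generated by $\Delta_H$. Choose $\Lambda$ so large that $\|q_{\Lambda\eta}-m_H\|_{TV}\le1/n$. Define
$$\theta=\frac{\log n}{8T},\qquad L_0=D_A+\Lambda\Delta_H+\frac\theta n\Delta_n,\qquad S=\{k:\|Z(k)\|_{\rm HS}>n^{-1/4}\}.$$
By (7) and Markov's inequality, $m(S)\le N^2n^{-1/2}$, which is at most $\eta$ for large $n$. The set $S$ is invariant under right multiplication by $H$ and by every $\rho(x)$.

Since $\rho(x)$ commutes with $H$,
$$L_0(x)=D_{A(x)}+\Lambda\Delta_H+\frac\theta n\Delta_n.$$
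In every irreducible representation of $SO(n)$, the last term acts as a scalar, and the middle term commutes with every $D_{A(x)}$. Comparing Fourier transforms, we obtain, for every path $b$,
$$\nu_t[b]=\lambda_t*q_{\Lambda t}*p_s*\delta_{\rho(b_t)},\qquad s=\theta t/n,\tag{9}$$
where $\delta_g$ is the point mass at $g$. Since $p_s$ has a continuous positive density, (a) follows.

To prove (b), let $b=\omega^\sigma$ and $0<t\le\tau(\sigma)$. By Propositions 8(i) and 9(i), there are unit vectors $v,w\in E$ with $\langle\Phi_tv,w\rangle\ge1/2$. Let $k_1$ and $k_2$ be independent, with laws $\lambda_t$ and $p_s$. By (9), the centrality of $p_s$ and the invariance of $S$,
$$\nu_t[b](S)=\mathbb P(k_1k_2\in S)\ge\mathbb P(\xi>n^{-1/4}),\qquad\xi:=\langle v,k_1k_2w\rangle.$$
Put $y=k_1^{\mathsf T}v$, so that $\xi=\langle y,k_2w\rangle$. The vector $k_2w$ is distributed as Brownian motion on the unit sphere at time $s$. Spherical harmonics of degrees one and two have eigenvalues $n-1$ and $2n$, so
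$$\mathbb E(\xi\mid y)=e^{-(n-1)s}\langle y,w\rangle,\qquad\mathbb E(\xi^2\mid y)=e^{-2ns}\langle y,w\rangle^2+\frac{1-e^{-2ns}}n.$$
We have $ns\le\theta T=\frac18\log n$ and $e^{-2ns}\le e^{-2(n-1)s}$. Lemma 10 therefore gives
$$\mathbb E\xi\ge\tfrac12n^{-1/8},\qquad\operatorname{Var}\xi\le\operatorname{Var}\langle y,w\rangle+\frac1n\le\frac3n.$$
By Chebyshev's inequality, $\mathbb P(\xi\le n^{-1/4})=O(n^{-3/4})$, uniformly in $\omega$, $\sigma$ and $t$. This proves (b) for large $n$.

To prove (c), again let $b=\omega^\sigma$. The law of $k_t$ at a later time is its law at an earlier time convolved with a probability measure, and right translation preserves $m$. Hence $\|\nu_t[b]-m\|_{TV}$ is nonincreasing in $t$, and it suffices to take $t=\tau(\sigma)+\eta\in[\eta,T]$.

By Propositions 8(ii) and 9(ii), $\|\Phi_t\|_{\rm op}\le n^{-1/2}$. So (8) gives
$$\int\|Z\|_{\rm HS}\,d\lambda_t\le\frac{\sqrt3\,N}{\sqrt n}.$$
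For $n\ge4$, we also have $e^{(n-2)s}\ge e^{\theta\eta/2}=n^{4\gamma}$. Replacing $q_{\Lambda t}$ by $m_H$ in (9) changes the measure by at most $1/n$ in total variation. Once $n^{4\gamma}\ge2$, Lemma 12 yields
$$\|\nu_t[b]-m\|_{TV}\le\frac1n+\frac\pi2\,n^{1/2-2\gamma}\,\frac{(\sqrt3+1)N}{\sqrt n}\le\frac1n+5n^{-\gamma}.$$
This is at most $\eta$ for large $n$, uniformly in $\omega$ and $\sigma$. ∎

REMARK 13. If $Y$ commutes with $L$, as it does when $L$ is bi-invariant, then $\mu_t^{\sigma'}$ is the convolution of $\mu_t^\sigma$ with a probability measure whenever $\sigma'>\sigma$. In that case, increasing $\sigma$ can neither destroy absolute continuity nor increase the mixing time. ◊

REMARK 14. Proposition 8 relies on compactness, so unlike [9] our argument gives no explicit rate at which $R$ may grow with $n$ in Corollary 4. The construction also uses simple factors of unbounded rank. We have not decided whether Theorem 1 holds on a group such as $SU(2)^{\mathbb N}$. ◊
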